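\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Perfect imaging by lenses and mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classification 78A05, 37C83, 12J20. Key words: stigmatic imaging, lens design, geometric optics, valuations.}

\begin{abstract}
We prove that no system of spherical and flat lenses and mirrors, whatever their number and position, forms a perfectly sharp real image of a surface. The same holds for algebraic freeform faces that do not contain the circle at infinity, and for a class of mixed systems that includes spherical lenses combined with pairwise dissimilar polynomial aspheres. In each case the optical path between conjugate points must vanish.
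\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a classical question of geometric optics: can finitely many lenses and mirrors, made of homogeneous isotropic materials, form a real image of a surface that is exactly sharp at every point? The light is monochromatic, the object and the aperture may be arbitrarily small, and the image may be curved and distorted. We give a negative answer, with no symmetry assumption and no bound on the number of faces, for the following systems:
\begin{enumerate}
\item[(a)] all systems of spherical and flat faces, refracting or reflecting;
\item[(b)] all systems of algebraic faces, refracting or reflecting, none of which contains the imaginary circle at infinity;
\item[(c)] mixed systems satisfying the hypotheses of Theorem \ref{thm:main}. For a flat or spherical object, these include every system obtained from (a) by inserting refracting conicoids and polynomial aspheres, no two of them similar.
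\end{enumerate}
We show that if such a system images a surface sharply, then the optical path from each object point to its image is zero. Hence the object or the image is virtual. Sharp virtual images do exist, see Section \ref{sec:virtual}. The method also excludes a perfect camera, that is, a system focusing each parallel beam from an open set of directions to a point of a sensor.

The proof follows a complex ray of infinitely large momentum through the system. Such a ray is nearly isotropic, so its optical length between two finite points is infinitesimal. This settles case (b). A sphere, however, meets the ray in one finite point and one infinite point, and we cannot always choose the finite one. The resulting lengths are infinite. We keep track of them with the conformal group and prove that they cancel. Aspherical faces placed between spheres require a separate argument, which shows that the square root in Snell's law can be given either sign.

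Let us recall what is known. By the theorem of Maxwell \cite{Ma}, extended by Carath\'eodory \cite{Ca}, an instrument that images a three-dimensional region sharply preserves optical lengths. Boegehold and Herzberger \cite{BH} and Smith \cite{Sm} showed that, apart from degenerate cases, a rotationally symmetric system images at most two surfaces sharply; see \cite[Section 4.2]{BW}. These results do not exclude a sharp real image of one surface, and graded media such as Maxwell's fish eye do produce one \cite{Ty}. With homogeneous media one can image finitely many points. This was proved for two points in \cite{FM}, and it is the principle of the design methods in \cite{Mi} and \cite{Du}; numerical evidence of obstructions is given in \cite{HRW}. We know of no result in the literature that rules out the image of a surface for an arbitrary number of faces in arbitrary position, even when all of them are spherical.

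An open set of periodic billiard orbits would image a wall onto itself. The question is therefore related to Ivrii's conjecture, whose planar case is the subject of the recent preprint \cite{Iv}; we use nothing from that paper. The use of isotropic lines for such problems, and the hypothesis that the mirrors avoid the circular points, come from Glutsyuk's work on complex planar billiards \cite{G1}, \cite{G2}. The use of valuations to control a metric quantity is familiar from the bellows theorem \cite{CSW}.

We do not settle the question for all systems. Our faces are algebraic, as are the surfaces normally used in lens design, and general smooth faces are not treated. The aspherical faces that lie between spherical ones are also restricted: in particular, they must be refracting and pairwise dissimilar.

Sections \ref{sec:snell} and \ref{sec:problem} contain the notation and the precise statement of the problem. Case (b) is solved in Section \ref{sec:noncircular}, Theorem \ref{thm:noncircular}. In Section \ref{sec:spheres} we compute the effect of each kind of face on a nearly isotropic ray. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and examples.

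\section{Refraction and reflection at algebraic surfaces}\label{sec:snell}

We are given an object surface $\Sigma_0$ and faces $\Sigma_1,\dots,\Sigma_k$ in $\R^3$, listed in the order in which the light meets them. Each $\Sigma_j$ is an open set of nonsingular real points of
\[
M_j=\{x\in\C^3:F_j(x)=0\},
\]
where $F_j$ is an irreducible real polynomial. From now on a \emph{surface} is a variety of this kind. The dot product is extended bilinearly to complex vectors, and $u\ne0$ is \emph{isotropic} if $u\cdot u=0$.

A surface is \emph{circular} if the top degree part of its equation is divisible by $x\cdot x$, that is, if it contains the circle at infinity. Spheres and tori are circular. Planes, and quadrics other than spheres, are not. A surface is \emph{aspherical} if it is neither a plane nor a sphere. A \emph{regular asphere} is an aspherical surface that is not circular and has no real singular point. Two surfaces are \emph{M\"obius equivalent} if a real M\"obius transformation takes an open piece of one into the other.

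Let $n_j>0$ be the refractive index after $\Sigma_j$. A trajectory consists of points $x_j\in\Sigma_j$ and momenta $p_j$, $0\le j\le k$. Its $j$th ray $r_j$ is the line through $x_j$ with momentum $p_j$, and $x_{j+1}\in r_j$. With $\nu_j=\nabla F_j(x_j)$, the laws of refraction and reflection read
\begin{equation}\label{eq:snell}
p_j\cdot p_j=n_j^2,\qquad p_j=p_{j-1}+\mu_j\nu_j .
\end{equation}
Setting $\delta_j=n_j^2-n_{j-1}^2$, we get
\begin{equation}\label{eq:root}
(p_j\cdot\nu_j)^2=(p_{j-1}\cdot\nu_j)^2+\delta_j\,\nu_j\cdot\nu_j,
\qquad
\mu_j=\frac{p_j\cdot\nu_j-p_{j-1}\cdot\nu_j}{\nu_j\cdot\nu_j}.
\end{equation}
At a mirror, $\delta_j=0$ and $p_j\cdot\nu_j=-p_{j-1}\cdot\nu_j$. At a refracting face, $\delta_j\neq0$ and we also have
\begin{equation}\label{eq:mu}
\mu_j=\frac{\delta_j}{p_j\cdot\nu_j+p_{j-1}\cdot\nu_j}.
\end{equation}

We fix one trajectory whose rays are transversal to the surfaces at the points $x_j$, and consider all nearby trajectories. They are parametrized by $(x_0,p_0)$ in a small connected open set $U$, and all $x_j,p_j$ are analytic algebraic functions on $U$. We write $\C(\dots)$ for the field generated by the coordinates of the vectors listed. Since light paths are reversible, each $r_j$ fills an open set of lines. Hence $\C(x_j,p_j)$ and $\C(x_j,p_{j-1})$ are the function fields of $M_j\times\{p\cdot p=n^2\}$, with $n=n_j$ and $n=n_{j-1}$ respectively.

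\section{The problem of perfect imaging}\label{sec:problem}

We say that $\Sigma_0$ is \emph{imaged stigmatically} if there is a map $\varphi$ such that $r_k$ passes through $x_{k+1}:=\varphi(x_0)$ for every trajectory in $U$. The optical path from object to image is
\begin{equation}\label{eq:length}
\ell=\sum_{j=0}^k p_j\cdot(x_{j+1}-x_j).
\end{equation}
The image is \emph{real} if the light actually travels from $x_0$ to $x_{k+1}$. Then each $x_{j+1}-x_j$ is a nonnegative multiple of $p_j$, and $\ell>0$.

The point $\varphi(x_0)$ is the intersection of the outgoing rays for two fixed values of $p_0$, so $\varphi$ is an algebraic function. It has rank two at a general point, for otherwise all outgoing rays would meet a curve. From \eqref{eq:snell} and $\nu_j\cdot dx_j=0$ we obtain Hamilton's identity
\begin{equation}\label{eq:hamilton}
d\ell=p_k\cdot d\varphi-p_0\cdot dx_0 .
\end{equation}
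Thus $\ell$ depends only on $x_0$, and it is algebraic over $\C(x_0)$.

We say that $\Sigma_0$ is \emph{imaged at infinity} if $p_k$ depends only on $x_0$. In that case $p_k$ is algebraic over $\C(x_0)$. With the light reversed, this is a perfect camera with sensor $\Sigma_0$.

\begin{remark}\rm
Once the faces are algebraic, it is no restriction to take the object algebraic. Indeed, the points that have a sharp real image through a semialgebraic open set of rays form a semialgebraic set. If this set contains a piece of a smooth surface, it contains a piece of an algebraic one.
\end{remark}

\section{Solution of the problem when no face is circular}\label{sec:noncircular}

Our first result is the following.

\begin{theorem}\label{thm:noncircular}
Suppose that none of $M_1,\dots,M_k$ is circular. If $\Sigma_0$ is imaged stigmatically, then $\ell\equiv0$, and so the image is not real. Moreover, $\Sigma_0$ is not imaged at infinity.
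\end{theorem}

Let $\Omega\supset\C$ be an algebraically closed field with a non-Archimedean absolute value that equals $1$ on $\C\setminus\{0\}$. For a vector, $|x|$ is the largest absolute value of its coordinates. We call $x$ \emph{finite} if $|x|\le1$, and then $\bar x$ is its image in the residue field. We write
\[
x=O(w)\ \text{ if } |x|\le|w|,\qquad x\approx x'\ \text{ if } |x-x'|<1 .
\]
A point of an irreducible complex variety, with coordinates in an extension of $\C$, is \emph{generic} if it lies in no proper subvariety defined over $\C$. If $x$ is a finite point of a surface and $\bar x$ is generic, then the absolute value is trivial on $\C(x)$ and on its algebraic closure.

Choose a basis $e,e_0,e^*$ of $\C^3$ whose only nonzero products are $e\cdot e^*=e_0\cdot e_0=1$. The isotropic directions other than $e$ are
\[
u(\zeta)=e^*+\zeta e_0-\tfrac12\zeta^2e .
\]
We have $u\cdot e=1$, and the plane $u^\perp$ is spanned by $u$ and $u'=du/d\zeta$. The direction $u(\zeta)$ is \emph{nonconstant} if $\zeta\notin\C$. A homogeneous complex polynomial that vanishes at a nonconstant isotropic direction is divisible by $x\cdot x$.

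A ray over $\Omega$, with momentum $p$, is \emph{nearly isotropic} if it contains a finite point, $|p|>1$, and $|p\cdot p|\le1$. The residues of its finite points form an isotropic line, which we call its \emph{trace}. If $y$ and $y'=y+\tau p$ are finite, then $|\tau|\le1/|p|$, and so
\begin{equation}\label{eq:short}
p\cdot(y'-y)=\tau\,p\cdot p\approx0 .
\end{equation}
The isotropic lines form an irreducible variety of dimension three.

\begin{lemma}\label{lem:generic}
Let $r$ be a nearly isotropic ray with momentum $p$, let $M=\{F=0\}$ be a surface, and let $x\in r\cap M$ and $\nu=\nabla F(x)$.
\begin{enumerate}
\item[(i)] If $M$ is not circular and the trace has nonconstant direction, then the restriction of $F$ to $r$ has degree $\deg F$, and $x$ is finite.
\item[(ii)] Suppose $x$ is finite. The trace is generic if and only if $\bar x$ is generic in $M$ and the direction of the trace is transcendental over $\C(\bar x)$. In this case $|\nu|=|\nu\cdot\nu|=1$ and $|p\cdot\nu|=|p|$.
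\item[(iii)] If $x$ is finite and the trace is generic, then each ray obtained from $r$ at $x$ by \eqref{eq:snell} and \eqref{eq:root} is nearly isotropic and has generic trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $r$ by $y+\tau w$, with $y$ finite and $|w|=1$. In (i), the polynomial $F(y+\tau w)$ has finite coefficients, and the coefficient of $\tau^{\deg F}$ has absolute value one. So its roots are finite.

For (ii), the isotropic lines that meet a given curve form a family of dimension at most two. The same is true of those tangent to $M$, since a plane contains at most two isotropic directions. Hence a generic trace meets $M$ transversally at generic points. As the trace has transcendence degree three, its direction is transcendental over $\C(\bar x)$. Conversely, a line through a generic point $\bar x$ with such a direction is not tangent to $M$. Then $\bar x$ is algebraic over the field of the line, which therefore has transcendence degree three. Finally, $\nabla F\cdot\nabla F$ does not vanish identically on $M$, because $M$ has nonsingular real points.

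In (iii), formula \eqref{eq:root} shows that the new momentum satisfies
\begin{equation}\label{eq:twobranches}
p'\approx p\qquad\text{or}\qquad p'\approx p-2\,\frac{p\cdot\nu}{\nu\cdot\nu}\,\nu .
\end{equation}
In both cases the new direction is transcendental over $\C(\bar x)$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncircular}]
Let $\Omega$ be the algebraic closure of $\C(x_0,\zeta,t)$, where $\zeta,t$ are indeterminates. Give it an absolute value that is trivial on $\C(x_0,\zeta)$ and has $|t|<1$. The substitution
\begin{equation}\label{eq:start}
p_0=t^{-1}u(\zeta)+\tfrac12 n_0^2\,t\,e
\end{equation}
embeds $\C(x_0,p_0)$ in $\Omega$. All our functions are algebraic over this field, so the embedding extends to them. By Lemma \ref{lem:generic} and induction, every $r_j$ is nearly isotropic with generic trace, and $x_1,\dots,x_k$ are finite. In particular $|p_k|>1$, so $p_k$ is not algebraic over $\C(x_0)$.

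If $\Sigma_0$ is imaged stigmatically, then $x_{k+1}$ is algebraic over $\C(x_0)$, hence finite. Now \eqref{eq:length} and \eqref{eq:short} give $|\ell|<1$. Since $\ell$ is algebraic over $\C(x_0)$, it is zero.
\end{proof}

\section{Passage of a nearly isotropic ray through spheres and aspheres}\label{sec:spheres}

All rays in this section are nearly isotropic.

\subsection{Moments.}
For a ray with momentum $p$ and a finite point $y$, set
\[
P=p,\qquad L=y\times p,\qquad \lambda=y\cdot p,\qquad K=2\lambda y-(y\cdot y)\,p .
\]
Replacing $y$ by another finite point $y+\tau p$ changes $\lambda$ by $\tau\,p\cdot p$ and changes $K$ by $(p\cdot p)(2\tau y+\tau^2p)$. So these \emph{moments} are well defined up to $\approx$.

We write $r\approx r'$ if $P\approx P'$ and $L\approx L'$. Then also $\lambda\approx\lambda'$ and $K\approx K'$. To see this, slide $y$ along $r$ until $y-y'$ has a zero in a coordinate where $p$ is largest. Then $|y-y'|\,|p|=|(y-y')\times p|<1$, and the claim follows.

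The moments are the products $p\cdot X(y)$, where $X$ runs through a basis of the conformal Killing fields. A M\"obius transformation $g$ acts on pairs by $(y,p)\mapsto(g(y),Dg(y)^{-T}p)$. It therefore acts on moments by a linear representation with constant coefficients. The formulas for a dilation, a translation and the inversion are
\begin{align}
y\mapsto y/\rho:&\qquad(\rho P,\ L,\ \lambda,\ K/\rho),\label{eq:dil}\\
y\mapsto y+w:&\qquad\bigl(P,\ L+w\times P,\ \lambda+w\cdot P,\label{eq:tr}\\
&\qquad\qquad K+2\lambda w+2w\times L+2(w\cdot P)w-(w\cdot w)P\bigr),\notag\\
y\mapsto y/(y\cdot y):&\qquad(-K,\ L,\ -\lambda,\ -P).\label{eq:inv}
\end{align}

\subsection{Isotropic tangents.}
A \emph{generic isotropic tangent} of a surface is a line through a generic point of the surface, in one of the two isotropic tangent directions.

\begin{lemma}\label{lem:tangent}
Let $M$ be aspherical, and consider a generic isotropic tangent of $M$ at $x$. Its direction is $u=u(\zeta)$, where $\zeta$ and $\eta=x\cdot u$ are algebraically independent over $\C$. It meets every surface $M'\ne M$ only at nonsingular points, and transversally.
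\end{lemma}

\begin{proof}
At a real point that is not umbilic, the second fundamental form vanishes on neither isotropic direction. Since $M$ is aspherical, such points are Zariski dense, so the same is true at $x$. We work in the algebraic closure of $\C(x)$. Let $u$ be the direction of the line, and let $\partial$ be the derivation with $\partial x=u$. The normal component of $\partial u$ is not zero. Hence the direction is nonconstant, we may normalize $u=u(\zeta)$, and $\partial\zeta\ne0$.

The form $\theta=u\cdot dx$ is not zero, because the tangent plane at $x$ is nondegenerate, and $\theta(\partial)=0$. Therefore $d\eta\wedge d\zeta=\theta\wedge d\zeta\ne0$. This proves the first statement.

Let $x'=x+\tau u\in M'$. Since $x\notin M'$, the number $\tau$ is nonzero and algebraic over $\C(x)$. Suppose that the line is tangent to $M'$ at $x'$, or that $x'$ is singular. Then there is a vector $\nu\ne0$ with $\nu\cdot u=0$ and $\nu\cdot dx'=0$. In the first case $\nu$ is the normal; in the second it exists because $dx'$ has rank at most one. From
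\[
\partial x'=(1+\partial\tau)\,u+\tau\,(\partial\zeta)\,u'
\]
we get $\nu\cdot u'=0$, so $\nu$ is parallel to $u$. Hence $\theta=u\cdot dx'=0$, a contradiction.
\end{proof}

\subsection{Admissible rays.}
We fix one of the following classes of \emph{basic} rays:
\begin{enumerate}
\item[(I)] the rays with generic trace;
\item[(II)] for a given aspherical surface $M^*$, the rays whose trace is a generic isotropic tangent of a surface M\"obius equivalent to $M^*$.
\end{enumerate}
A basic ray is \emph{admissible} of depth $0$ and height $h=0$; it has no vertex. Recursively, $r$ is admissible of depth $d+1$, with \emph{vertex} $v\in\R^3$, if the following holds after $v$ is translated to the origin. There are an integer $m\ge1$ and an admissible ray $r^\circ$ of depth $d$, which does not have the origin as vertex, such that
\begin{equation}\label{eq:admissible}
\lambda_\circ^{-2m}P\approx P_\circ,\qquad L\approx L_\circ .
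\end{equation}
Here the subscript $\circ$ refers to $r^\circ$. The \emph{height} of $r$ is
\[
h=h_\circ+2m\lambda_\circ .
\]
An admissible ray is always taken together with such a presentation, so no uniqueness is needed. If $r'\approx r$, then $r'$ has the same presentation.

We record two properties. First,
\begin{equation}\label{eq:transverse}
\begin{gathered}
\text{the trace has nonconstant direction, and}\\
|(y-w)\cdot p|=|p|\quad\text{for every $w\in\R^3$ other than the vertex.}
\end{gathered}
\end{equation}
At depth $0$ this follows from genericity or from Lemma \ref{lem:tangent}. If it holds for $r^\circ$, then $|\lambda_\circ|=|P_\circ|\ge|L_\circ|$. By \eqref{eq:admissible}, the trace of $r$ is then the line through the vertex parallel to the trace of $r^\circ$. This gives \eqref{eq:transverse} for $r$.

Second, if the vertex is the origin, we can choose $y\in r$ so that
\begin{equation}\label{eq:deep}
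y=O(\lambda^{-2m}),\qquad |p|=|\lambda|^{2m+1},\qquad \lambda\approx\lambda_\circ,\qquad \lambda^{-2m}p\approx P_\circ,
\end{equation}
and moreover $K\approx0$. Indeed, take $y$ with a zero in a coordinate where $p$ is largest, so that $|y|=|L|/|p|$. The ray $(\lambda_\circ^{2m}y,\lambda_\circ^{-2m}p)$ is nearly isotropic and is $\approx r^\circ$. Hence $\lambda\approx\lambda_\circ$ and $K=O(\lambda^{1-2m})$. The last relation in \eqref{eq:deep} follows because $|\lambda/\lambda_\circ-1|<1/|P_\circ|$.

\begin{lemma}\label{lem:mobius}
Let $r$ be admissible, and let $g$ be a real M\"obius transformation that does not send the vertex of $r$ to infinity. Then $gr$ is admissible, with the same depth and height.
\end{lemma}

\begin{proof}
If $g$ has a finite pole $w$, then by \eqref{eq:transverse} there is a finite $y\in r$ with $|(y-w)\cdot(y-w)|=1$. The image of $(y,p)$ is a nearly isotropic ray $gr$, well defined up to $\approx$, and its trace is the image of the trace of $r$. This proves the lemma at depth $0$.

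At positive depth we may compose with translations, and so assume that the vertex is the origin and that $g(0)=0$. Then $g=A\circ S$, where $A$ is a linear similarity and $S$ is a translation conjugated by the inversion. By \eqref{eq:tr} and \eqref{eq:inv}, $S$ changes $L$ by $O(K)\approx0$ and changes $P$ by $O(\lambda)$. So it preserves \eqref{eq:admissible}. The map $A$ replaces $r^\circ$ by $Ar^\circ$ and leaves $\lambda_\circ$ unchanged. We conclude by induction on the depth.
\end{proof}

\subsection{Planes and spheres.}
In the next two lemmas the incident ray has $p\cdot p=n^2$ and the outgoing ray has $p'\cdot p'=n'^2$, with $n,n'>0$.

\begin{lemma}\label{lem:sphere}
Let $r$ be admissible and let $M$ be a plane or a sphere. Then $r$ meets $M$ in $\deg M$ distinct points, and at each of them the square in \eqref{eq:root} is nonzero. For every choice of the point $x$ and of the square root, the outgoing ray $r'$ is admissible. If $y\in r$ and $y'\in r'$ are finite, then
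\begin{equation}\label{eq:balance}
p\cdot(x-y)+p'\cdot(y'-x)\approx h-h' .
\end{equation}
\end{lemma}

\begin{proof}
For a plane with unit normal $\nu$, \eqref{eq:transverse} gives $|p\cdot\nu|=|p|$. So $x$ is finite and \eqref{eq:twobranches} holds. Thus $r'\approx r$, or $r'$ is $\approx$ the mirror image of $r$. The result follows from Lemma \ref{lem:mobius} and \eqref{eq:short}.

Let $M$ be the sphere $x\cdot x=R^2$. If the origin is not the vertex of $r$, put $m=0$ and $r^\circ=r$. Then \eqref{eq:deep} holds in all cases, with $|\lambda|>1$. By \eqref{eq:short}, the choice of $y$ and $y'$ does not affect \eqref{eq:balance}. Set
\[
c=nR,\qquad c'=n'R,\qquad q=n^2\,y\cdot y,\qquad s=x\cdot p,\qquad s'=x\cdot p' .
\]
Since $p'-p$ is parallel to $x$, we have $L'=L$. Computing $L\cdot L$ at $y$ and at $x$ gives
\[
s^2=\lambda^2+c^2-q,\qquad s'^2=\lambda^2+c'^2-q .
\]
Both right hand sides are nonzero, which proves the first statement. There are signs $\sigma,\sigma'$ such that
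\begin{equation}\label{eq:s}
s=\sigma\Bigl(\lambda+\frac{c^2-q}{2\lambda}\Bigr)+O(\lambda^{-3}),\qquad
s'=\sigma'\Bigl(\lambda+\frac{c'^2-q}{2\lambda}\Bigr)+O(\lambda^{-3}).
\end{equation}
From $x=y+(s-\lambda)p/n^2$ and $p'=p+(s'-s)x/R^2$ we get
\[
p'=\alpha p+\beta y,\qquad
\alpha=\frac{(s-\lambda)(s'+\lambda)+q}{c^2},\qquad \beta=\frac{s'-s}{R^2}.
\]

Suppose first that $m=0$ and $(\sigma,\sigma')=(+,-)$. Then
\[
\alpha=\frac{y\cdot y}{R^2}+O(\lambda^{-2}),\qquad \beta=-\frac{2\lambda}{R^2}+O(\lambda^{-1}),
\]
so $p'\approx-K/R^2$. By \eqref{eq:dil} and \eqref{eq:inv}, $r'$ is $\approx$ the image of $r$ under the inversion in $M$. It is admissible by Lemma \ref{lem:mobius}, with $h'=h$ and $\lambda'\approx-\lambda$. The left side of \eqref{eq:balance} equals $s-\lambda+\lambda'-s'\approx0$.

In the remaining cases put $m'=m+(\sigma'-\sigma)/2\ge0$. Using \eqref{eq:s} and $q=O(\lambda^{-4m})$, we find
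\[
\alpha=\rho\,\lambda^{2(m'-m)}\bigl(1+O(\lambda^{-2})\bigr),
\]
where the real constant $\rho$ and the size of $\beta$ are as follows:
\[
\begin{array}{c|cccc}
(\sigma,\sigma')&(+,+)&(-,-)&(-,+)&(+,-),\ m\ge1\\ \hline
\rho&1&c'^2/c^2&-4/c^2&-c'^2/4\\
\beta&O(\lambda^{-1})&O(\lambda^{-1})&O(\lambda)&O(\lambda)
\end{array}
\]
In the last two columns $m+m'\ge1$. So in every column $\lambda^{-2m'}\beta y=O(\lambda^{-1})$, and
\[
\lambda^{-2m'}p'\approx\rho P_\circ,\qquad L'\approx L_\circ .
\]
In particular $|p'|\ge|L'|$, so $r'$ has a finite point. By \eqref{eq:dil}, $(\rho P_\circ,L_\circ,\lambda_\circ)$ are moments of a dilate of $r^\circ$. If $m'=0$, then $r'$ is $\approx$ this dilate. If $m'\ge1$, then $r'$ satisfies \eqref{eq:admissible} with respect to it. In both cases $r'$ is admissible, $\lambda'\approx\lambda$, and $h'\approx h+2(m'-m)\lambda$. Finally,
\[
s-\lambda+\lambda'-s'\approx(\sigma-\sigma')\lambda=-2(m'-m)\lambda,
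\]
which is \eqref{eq:balance}.
\end{proof}

\subsection{Regular aspheres.}

\begin{lemma}\label{lem:asphere}
Let $r$ be admissible and let $M=\{F=0\}$ be a regular asphere. In case {\rm(II)}, assume that $M$ is not M\"obius equivalent to $M^*$. Then $r$ meets $M$ in $\deg F$ distinct points, all finite, and at each of them the square in \eqref{eq:root} is nonzero. If $n'\ne n$, then at each point one of the two square roots gives an outgoing ray $r'\approx r$.
\end{lemma}

We call this square root the \emph{transmitting} one. With it, $h'=h$, and \eqref{eq:balance} holds by \eqref{eq:short}.

\begin{proof}
Every $x\in r\cap M$ is finite by Lemma \ref{lem:generic}(i). It is enough to prove that $\nu=\nabla F(x)$ satisfies
\begin{equation}\label{eq:steep}
|p\cdot\nu|>|\nu| .
\end{equation}
Indeed, $x$ is then a simple intersection point, and \eqref{eq:root} has a root with $|p'\cdot\nu-p\cdot\nu|<|p\cdot\nu|$. For this root \eqref{eq:mu} gives $|p'-p|=|\nu|/|p\cdot\nu|<1$.

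At depth $0$, \eqref{eq:steep} follows from Lemma \ref{lem:generic}(ii) or Lemma \ref{lem:tangent}. So suppose that $r$ has its vertex at the origin. If $\bar x=0$, then the origin is a real point of $M$, hence nonsingular. Then $|\nu|=1$, and $|p\cdot\nu|=|p|$ by \eqref{eq:transverse}.

Now let $\bar x\ne0$. Take $y$ as in \eqref{eq:deep}, and put $\varepsilon=|\lambda|/|p|<1$. We have $x=y+\tau p$ with $|y|\le\varepsilon$ and $|\tau p|=1$. In
\[
x\cdot x=y\cdot y+2\tau\lambda+\tau^2n^2
\]
the middle term dominates, so $|x\cdot x|=\varepsilon$. Write
\[
x=w\,u(\zeta)+\xi e,\qquad w=x\cdot e,\qquad \xi=\frac{x\cdot x}{2w},
\]
where $w,\xi,\zeta\in\C(x)$. Then $|w|=1$, $|\xi|=\varepsilon$, and $\bar\zeta\notin\C$.

The absolute value on $\C(x)$ is thus nontrivial and has a transcendental residue field. Hence $\C(x)$ has transcendence degree two, so $x$ is generic in $M$ and $\nu\ne0$. We rescale $\nu$ so that $|\nu|=1$. A valuation of a function field of two variables with transcendental residue field is discrete, with finitely generated residue field \cite[Chapter VI, \S14]{ZS}. So the completion of $\C(x)$ is a Laurent series field $B((\pi))$, where $B$ is a finite extension of $\C(\zeta)$.

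We claim that $|\nu\cdot u|>\varepsilon$. We may assume $|\nu\cdot u|<1$. Differentiating $F(x)=0$ with respect to $\zeta$ and taking residues gives $\bar\nu\cdot\bar u'=0$. So $\bar\nu$ is parallel to $\bar u$, and $|\nu\cdot e|=1$. Next, applying $D=\pi\,\partial/\partial\pi$ to $F(x)=0$ gives
\[
(Dw)\,\nu\cdot u+(D\xi)\,\nu\cdot e=0 .
\]
Here $|Dw|<1$ and $|D\xi|=\varepsilon$, and the claim follows.

Since $|\tau p-wu|\le\varepsilon$, we conclude that $|p\cdot\nu|=|p|\,|\nu\cdot u|>|p|\,\varepsilon=|\lambda|>1$. This is \eqref{eq:steep}.
\end{proof}

\begin{remark}\label{rmk:bottom}\rm
Each presentation ends with a basic ray. The proofs above change that ray only by real M\"obius transformations and by $\approx$.
\end{remark}

\section{Solution of the problem when spherical faces are present}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose there are indices $0\le a\le b\le k$ such that
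\begin{enumerate}
\item[(H1)] $M_j$ is not circular for $0\le j<a$ and for $b<j\le k$;
\item[(H2)] for $a<j\le b$, either $M_j$ is a plane or a sphere, or $\Sigma_j$ is refracting and $M_j$ is a regular asphere;
\item[(H3)] no two aspherical terms of the list $M_a,\dots,M_b$ are M\"obius equivalent.
\end{enumerate}
If $\Sigma_0$ is imaged stigmatically, then $\ell\equiv0$, and so the image is not real. If in addition $a=0$ and $b=k$, then $\varphi$ is the restriction of a M\"obius transformation. Finally, if $b=k$, then $\Sigma_0$ is not imaged at infinity.
\end{theorem}

\begin{proof}
We want to embed our functions in a valued field so that the transmitting root occurs at every aspherical face $\Sigma_j$ with $a<j\le b$. This requires that the square roots at those faces are not determined by the earlier part of the trajectory. For $a\le i<j\le b$, let
\[
E_{ij}=\C(x_i,p_i,x_{i+1},\dots,p_{j-1},x_j),
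\]
except that $x_a$ is omitted from the generators when $M_a$ is aspherical.

We first describe how to extend an embedding across a face. Let $E$ be a field of our functions that contains the momenta $P$ and $L$ of one of the rays. Suppose $E$ is embedded in $\Omega((z))$ in such a way that $P$ and $L$ are power series and give an admissible ray at $z=0$. Consider the next face, in either direction, and suppose that Lemma \ref{lem:sphere} or Lemma \ref{lem:asphere} applies to it.

At $z=0$, the equation for the intersection point has full degree and simple roots. By Hensel's lemma it splits over $\Omega[[z]]$. So the embedding extends to its splitting field, and in particular to the intersection point. The same is then true of the quadratic equation \eqref{eq:root}. At a plane or a sphere, the new ray is admissible at $z=0$ whichever extension we take. At a regular asphere, suppose that \eqref{eq:root} is irreducible over the field constructed so far. Then we can choose the transmitting root. By \eqref{eq:mu} the new momentum is a power series, and the new ray is again admissible at $z=0$.

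\medskip
\emph{Step 1. We claim that}
\begin{align}
p_j\cdot\nu_j&\notin E_{ij}&&\text{if $M_j$ is aspherical},\label{eq:free1}\\
p_{i-1}\cdot\nu_i&\notin E_{ij}&&\text{if $M_i$ is aspherical and $i>a$}.\label{eq:free2}
\end{align}
We use induction on $j-i$ and prove \eqref{eq:free1}. The proof of \eqref{eq:free2} is the same with the light reversed.

Let $\Omega$ be the algebraic closure of $\C(x_j,t)$, with an absolute value that is trivial on $\C(x_j)$ and has $|t|<1$. Over the algebraic closure of $\C(x_j)$, choose a unit normal $N$ to $M_j$ at $x_j$, and isotropic tangent vectors $u_+,u_-$ with $u_+\cdot u_-=1/2$. The substitution
\[
p_{j-1}=\gamma N+t^{-1}u_++(n_{j-1}^2-\gamma^2)\,t\,u_-,\qquad \gamma=\sqrt{-\delta_j}+z,
\]
embeds $\C(x_j,p_{j-1})$ in $\Omega((z))$. By \eqref{eq:root},
\begin{equation}\label{eq:simplezero}
(p_j\cdot\nu_j)^2=(\gamma^2+\delta_j)\,\nu_j\cdot\nu_j ,
\end{equation}
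which has a simple zero at $z=0$ because $\delta_j\ne0$.

At $z=0$ the ray $r_{j-1}$ is basic of class (II), with $M^*=M_j$. We extend the embedding backwards, successively to $x_{j-1},p_{j-2},\dots,p_i$, and to $x_i$ unless it is omitted. The lemmas apply by (H2) and (H3). At an aspherical face $\Sigma_l$ with $i<l<j$, the field constructed so far is $E_{lj}$. There \eqref{eq:root} is irreducible, by \eqref{eq:free2} for the shorter interval. We thus obtain an embedding of $E_{ij}$ in $\Omega((z))$. Since \eqref{eq:simplezero} is not a square in $\Omega((z))$, this proves \eqref{eq:free1}.

\medskip
\emph{Step 2. Suppose $M_a$ is aspherical, and let}
\[
E=\C(p_a,\ x_a\times p_a,\ x_{a+1},p_{a+1},\dots,x_b,p_b).
\]
\emph{Then the restriction $f$ of $F_a$ to the line $r_a$ is irreducible over $E$.}

Here the line is parametrized by one of its coordinates. Let $d=\deg F_a\ge2$. We use two classical facts about an irreducible complex surface of degree $d$. First, the Galois group of its intersection with a generic line is the symmetric group $S_d$. Second, a generic tangent line meets it in one double point and $d-2$ simple points, none at infinity. Both follow by applying the corresponding statements for curves to a general plane section; see \cite[Chapter III, \S1]{ACGH}.

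Take $\Omega,N,u_\pm$ as in Step 1, for the surface $M_a$ and a generic point $x$ of it. Send $r_a$ to the line through $x+zN$ with momentum $t^{-1}u_++n_a^2\,t\,u_-$. At $z=0$ this is a generic tangent line, and its double point splits into two points at distance of order $z^{1/2}$. So the discriminant of $f$ has a simple zero at $z=0$. The tangent lines form a hypersurface in the space of lines, and our line leaves it. Hence we have an embedding of $\C(p_a,x_a\times p_a)$ in $\Omega((z))$.

At $z=0$ the ray is basic of class (II), with $M^*=M_a$. Using \eqref{eq:free1}, we extend the embedding forwards to $E$.

Now $E$ is obtained from the function field of unoriented lines by adjoining $p_a$, $x_{a+1}$, $p_{a+1},\dots$ in turn. Each of these steps is contained in a Galois extension of the preceding field to which the embedding extends. The discriminant of $f$ is therefore not a square in that extension. If the Galois group of $f$ was $S_d$ before the step, then over the Galois extension it is a normal subgroup of $S_d$ containing an odd permutation. Such a subgroup is $S_d$ itself. Hence the group over $E$ is $S_d$, and $f$ is irreducible.

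\medskip
\emph{Step 3. Construction of the embedding.}
Define $\Omega$ and embed $\C(x_a,p_a)$ in it as in \eqref{eq:start}, with the index $a$ in place of $0$. Then $x_a$ is finite and $r_a$ is basic of class (I).

If $M_a$ is a plane or a sphere, we extend the embedding successively to $x_{a+1},p_{a+1},\dots,x_b,p_b$. By \eqref{eq:free1} we can take the transmitting root at each aspherical face. If $M_a$ is aspherical, we first restrict the embedding to $\C(p_a,x_a\times p_a)$ and extend it to $E$ in the same way. By Step 2 we can then send $x_a$ to any point of $r_a\cap M_a$, and we choose its original value. In both cases we finally extend the embedding, in any way, to all the remaining functions, which are algebraic over those already embedded.

By Lemmas \ref{lem:sphere} and \ref{lem:asphere}, the ray $r_b$ is admissible. Let $h$ be its height. Adding the relations \eqref{eq:balance} and using \eqref{eq:short}, we obtain, for every finite $y\in r_b$,
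\begin{equation}\label{eq:total}
\sum_{j=a}^{b-1}p_j\cdot(x_{j+1}-x_j)+p_b\cdot(y-x_b)\approx-h .
\end{equation}
We now apply Lemma \ref{lem:generic} backwards from $x_a$. By (H1), the points $x_0,\dots,x_a$ are finite and the rays $r_0,\dots,r_a$ have generic trace. In particular $\bar x_0$ is generic, so the absolute value is trivial on the algebraic closure $B_0$ of $\C(x_0)$. If $b=k$, then $|p_k|>1$, and therefore $\Sigma_0$ is not imaged at infinity.

\medskip
\emph{Step 4. The optical path.}
Suppose that $\Sigma_0$ is imaged stigmatically. The point $x_{k+1}$ has coordinates in $B_0$. So it is finite, and its residue is a generic point of the image surface. Let $\partial_1,\partial_2$ be a basis of the derivations of $B_0$ over $\C$. By \eqref{eq:hamilton},
\[
p_k\cdot\partial_i\varphi=p_0\cdot\partial_ix_0+\partial_i\ell,\qquad i=1,2 .
\]
The direction of the trace of $r_0$ is transcendental over $B_0$. Hence both right hand sides have absolute value $|p_0|>1$, and the residue of their quotient is transcendental over $B_0$.

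The tangent plane of the image surface is nondegenerate, and $p_k\cdot p_k=n_k^2$. It follows that $|p_k|=|p_0|$, and that the direction of the trace of $r_k$ is transcendental over $B_0$. By Lemma \ref{lem:generic}(ii), this trace is generic. Applying the same lemma backwards and using (H1), we find that $x_{b+1},\dots,x_{k+1}$ are finite and that $r_b,\dots,r_k$ have generic trace.

The trace of an admissible ray of positive depth passes through its vertex, so it is not generic. Therefore $r_b$ has depth $0$, and $h=0$. Taking $y=x_{b+1}$ in \eqref{eq:total}, and using \eqref{eq:short} for the other segments, we get $|\ell|<1$. Since $\ell\in B_0$, we conclude that $\ell=0$.

Finally, let $a=0$ and $b=k$. By Remark \ref{rmk:bottom}, the trace of $r_k$ is the image of the trace of $r_0$ under a real M\"obius transformation $g$. It therefore contains both $g(x_0)$ and $\varphi(x_0)$. These points are defined over $B_0$, while the direction of the trace is not. Hence they coincide, and the theorem is proved.
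\end{proof}

\subsection{Example 1.}
Suppose that all faces are flat or spherical. Then (H1)--(H3) hold with $a=0$ and $b=k$, for every object surface. So no arrangement of spherical lenses, prisms, and flat or spherical mirrors, centered or not, forms a stigmatic real image of a surface or acts as a perfect camera. No condition on the radii or on the refractive indices is needed.

\subsection{Example 2.}
In lens design an aspherical or freeform face is usually given, in suitable orthonormal coordinates $(X,Y,Z)$, as a conic sag plus a polynomial $W(X,Y)$. It then lies on the surface
\begin{equation}\label{eq:sag}
X^2+Y^2-2R\,(Z-W)+(1+\kappa)(Z-W)^2=0,\qquad R\neq0,
\end{equation}
or on the graph $Z=W$. These surfaces are nonsingular, since they are images of a nonsingular quadric or of a plane under a polynomial automorphism. If the equation has degree greater than two, its top degree part does not involve $Z$, so the surface is not circular. Hence each of them is a plane, a sphere, or a regular asphere.

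Two regular aspheres are M\"obius equivalent only if they are similar. Indeed, write the equation of one of them as a sum $F^{(0)}+\dots+F^{(d)}$ of homogeneous parts about a real point. Its image under the inversion at that point has the equation $\sum_i F^{(i)}\,(x\cdot x)^{d-i}=0$. This is circular, because $d\ge2$ and $F^{(0)},F^{(1)}$ are not both zero.

So Theorem \ref{thm:main} applies, with a flat or spherical object, to every system made of flat and spherical faces and of pairwise dissimilar refracting faces of this kind. If no face is spherical, Theorem \ref{thm:noncircular} applies, and then mirrors, repeated faces and arbitrary objects are allowed.

\subsection{Example 3.}\label{sec:virtual}
The conclusion $\ell\equiv0$ cannot be improved to the nonexistence of stigmatic images. A flat mirror and the aplanatic surfaces of a refracting sphere are the classical examples \cite[Section 4.2]{BW}. Here is another, for which we claim no novelty.

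Let $\kappa>1$. A ray enters the sphere of radius $R$ about the origin, passing from index $n$ to index $\kappa n$. It then leaves through the far side of the concentric sphere of radius $R/\kappa$, passing to index $\kappa^2n$. The vector $L=x\times p$ is conserved. On the plane $L^\perp$ put $Jw=L\times w$, so that $J^2=-L\cdot L$. At each face $p=(x\cdot p+J)\,x/(x\cdot x)$. Let
\[
S=(n^2R^2-L\cdot L)^{1/2},\qquad S'=(\kappa^2n^2R^2-L\cdot L)^{1/2}.
\]
The product $x\cdot p$ jumps from $-S$ to $-S'$ at the first face, and from $S$ to $S'$ at the second. Therefore
\[
p_2=(J^2-S'^2)(J^2-S^2)^{-1}p_0=\kappa^2p_0 .
\]
So the outgoing line is the incoming one scaled by $\kappa^{-2}$, and every point $x_0$ has the stigmatic image $x_0/\kappa^2$. The two jumps cancel, which gives $\ell=0$. This agrees with both conclusions of Theorem \ref{thm:main}.

\section{Conclusion}

A surface imaged stigmatically by flat and spherical faces lies at optical distance zero from its image, and the imaging map is a M\"obius transformation. The optical distance is also zero for systems of noncircular algebraic faces, and for the mixed systems described by (H1)--(H3). None of these systems forms a perfect real image, however many faces it has. The results here do not cover nonalgebraic faces, nor mixed systems outside (H1)--(H3), for instance those with an aspherical mirror between two spherical faces.

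\end{document}
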